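\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The restriction theorem for symmetric superspaces]{A short proof of the Chevalley restriction theorem for symmetric superspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

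\begin{abstract}
For an Iwasawa involution of a finite-dimensional Kac--Moody Lie superalgebra $\g=\fk\oplus\fp$, restriction to a Cartan subspace $\fa$ identifies the $\fk$-invariant polynomials on $\fp$ with the Weyl-invariant polynomials on $\fa$ that satisfy certain derivative conditions. We give a short proof of this theorem. Every polynomial on $\fa$ extends uniquely to an invariant power series in the directions normal to $\fa$, with poles allowed on the root hyperplanes. A single explicit formula then shows when the poles are absent. The proof uses neither the classification of involutions nor the classical restriction theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Chevalley restriction theorem for symmetric superspaces, in the form given by Reif, Sahi and Serganova \cite[Theorem A]{RSS}. We work over $\C$. Let $\g$ be one of
\begin{equation}\label{list}
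\mathfrak{gl}(m|n),\ \ \mathfrak{sl}(m|n)_{m\ne n},\ \ \mathfrak{psl}(n|n),\ \ \mathfrak{osp}(m|2n),\ \ D(2,1,a),\ \ F_4,\ \ G_3,
\end{equation}
equipped with a nondegenerate even supersymmetric invariant form $(\cdot,\cdot)$. Let $\theta$ be an involution of $\g$ preserving the form, with $(+1)$-eigenspace $\fk$ and $(-1)$-eigenspace $\fp$. Fix a Cartan subspace $\fa\subset\fp_{\bar0}$, that is, a maximal commutative subspace of semisimple elements. We assume that $\theta$ is an \emph{Iwasawa involution}, which means that the centralizer $\fp^\fa$ equals $\fa$. Restriction of polynomials gives a homomorphism $C_\theta:P(\fp)^\fk\to P(\fa)$.

To describe its image, let $\Delta$ and $\Delta_0$ be the sets of nonzero weights of $\fa$ in $\g$ and in $\g_{\bar0}$, and let $W$ be the Weyl group of $\Delta_0$. For $\alpha\in\fa^*$ define $h_\alpha\in\fa$ by $(h_\alpha,h)=\alpha(h)$, and write $D_\alpha$ for the derivative in the direction $h_\alpha$. A root $\alpha\in\Delta$ is \emph{singular} if the line $\C\alpha$ does not meet $\Delta_0$. In that case the dimension of the root space $\g_\alpha$ is of the form $(0|2k_\alpha)$. Put
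\[
I_\theta(\fa^*)=\left\{f\in P(\fa)^W \ \middle|\ D_\alpha^kf\in\langle\alpha\rangle\text{ for all singular }\alpha\text{ and }k=1,3,\dots,2k_\alpha-1\right\},
\]
where $\langle\alpha\rangle=\alpha P(\fa)$.

\begin{thmA}
The map $C_\theta$ is an isomorphism of $P(\fp)^\fk$ onto $I_\theta(\fa^*)$.
\end{thmA}

We derive this from a statement that treats $W$-invariance and the derivative conditions together. Call $L\subset\fa^*$ a \emph{root line} if $L=\C\alpha$ for some $\alpha\in\Delta$, and set
\[
T_L=\frac1\alpha D_\alpha,\qquad
n_L=\begin{cases}\infty&\text{if $L$ meets }\Delta_0,\\[2pt]
\frac14\sum_{\beta\in\Delta\cap L}\dim\g_\beta&\text{otherwise.}\end{cases}
\]
The operator $T_L$ acts on rational functions on $\fa$ and depends only on $L$.

\begin{thmAp}
Let $\g$ be any finite-dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form, and let $\theta$ be an involution preserving the form. Suppose that a subspace $\fa\subset\fp_{\bar0}$ acts diagonalizably on $\g$ and that $\fp^\fa=\fa$. Then $C_\theta$ is injective. Its image consists of those $f\in P(\fa)$ for which $T_L^jf$ is a polynomial for every root line $L$ and every integer $j$ with $1\le j\le n_L$.
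\end{thmAp}

The proof runs as follows. Once the roots are inverted, every $f\in P(\fa)$ extends to a unique invariant power series $\hat f$ in the coordinates normal to $\fa$. Whether $\hat f$ has a pole along $\ker\alpha$ can be decided using only the coordinates attached to $L=\C\alpha$. In those coordinates $\hat f$ equals $\sum_j\omega_L^j\,T_L^jf/j!$, where $\omega_L$ is a quadratic element whose $j$-th power is nonzero exactly for $j\le n_L$. Finally, if $\hat f$ has no poles, then its homogeneous components are invariant polynomials.

\smallskip

Two proofs were known. Alldridge, Hilgert and Zirnbauer \cite{AHZ} treat reductive symmetric superpairs. They construct a radial component map from a twisted action on $S(\fp)$, study its singularities at the semisimple elements of $\fp_{\bar0}$, and then compute the radial components of certain differential operators. Theorem A$'$ is essentially their description of the image, and the operators $T_L^j$ for isotropic $L$ appear in their Theorem B. The proof in \cite{RSS} goes through the Iwasawa involutions one by one, relying on the classical restriction theorem, on \cite{Se, SV}, and on decompositions of symmetric powers. The recent proof of the Harish-Chandra isomorphism in \cite{RSSS} takes Theorem A as an input.

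What is new here is the proof. By expanding along $\fa$ instead of $\fp_{\bar0}$, we never leave the Cartan subspace, so that no groups, orbits or conjugacy theorems are needed. The only outside result used for Theorem A$'$ is the Poincar\'e--Birkhoff--Witt (PBW) theorem. To pass to Theorem A we also use the standard description of the roots of the algebras \eqref{list}. We do not revisit the other results of \cite{RSS}, such as the lists of generators and the surjectivity of $P(\g)^\g\to P(\fp)^\fk$.

Several of the ideas have earlier sources. Constructing an invariant with poles and then testing one root at a time is the strategy of Kac \cite{K2} and Gorelik \cite{G} for the center of $U(\g)$, and of Khoroshkin, Nazarov and Vinberg \cite{KNV} for equivariant polynomial maps. Proposition \ref{slice} is a formal analog of Luna's slice theorem \cite{L}, and its proof adapts the realization of coinduced modules by power series \cite{B}. For a singular root, the series $\sum_j\omega_L^j\,T_L^jf/j!$ solves the recursion used in \cite[Section 3]{RSS} to show that the derivative conditions are necessary.

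Section 2 sets up coordinates on $\fp$. Section 3 constructs $\hat f$, which gives injectivity, and Section 4 completes the proof of Theorem A$'$. In Section 5 we rewrite its conditions and obtain Theorem A.

\section{Supersymmetric pairs}

In Sections 2--4 we assume only the hypotheses of Theorem A$'$.

\subsection{Restricted Roots}
Let $\fm=\fk^\fa$, so that $\g=\fm\oplus\fa\oplus\bigoplus_{\alpha\in\Delta}\g_\alpha$ and $\theta\g_\alpha=\g_{-\alpha}$. Let $\Delta^+$ contain one root from each pair $\pm\alpha$, and put
\[
\fp_\alpha=\fp\cap(\g_\alpha\oplus\g_{-\alpha}),\qquad \fq=\bigoplus_{\alpha\in\Delta^+}\fp_\alpha .
\]
The form pairs $\g_\alpha$ with $\g_{-\alpha}$, and $\fk\perp\fp$. Hence $\fp=\fa\oplus\bigoplus_{\alpha\in\Delta^+}\fp_\alpha$ is an orthogonal sum of nondegenerate subspaces.

Choose a basis $e_1,\dots,e_N$ of $\bigoplus_{\alpha\in\Delta^+}\g_\alpha$, with each $e_i$ even or odd and $e_i\in\g_{\alpha_i}$. Set
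\[
X_i=e_i+\theta e_i,\qquad v_i=e_i-\theta e_i .
\]
The $X_i$ form a basis of a complement to $\fm$ in $\fk$, and the $v_i$ form a basis of $\fq$. Let $y_j\in\fp_{\alpha_j}$ be the dual basis, defined by $(v_i,y_j)=\delta_{ij}$. For $h\in\fa$ we have $[h,X_i]=\alpha_i(h)v_i$, and so $(h,[X_i,y_j])=([h,X_i],y_j)=\delta_{ij}\alpha_i(h)$. Thus
\begin{equation}\label{brackets}
[X_i,h]=-\alpha_i(h)v_i,\qquad [X_i,y_j]\in\delta_{ij}h_{\alpha_i}+\fq .
\end{equation}

For a subspace $L\subset\fa^*$ put
\[
\fk_L=\fm\oplus\operatorname{span}\{X_i\mid\alpha_i\in L\},\qquad \fq_L=\operatorname{span}\{y_i\mid\alpha_i\in L\}.
\]
By weight considerations, $\fk_L$ is a subalgebra that preserves both $\fa\oplus\fq_L$ and its orthogonal complement $\operatorname{span}\{y_i\mid\alpha_i\notin L\}$ in $\fp$.

\subsection{The Symmetric Algebra and its Completions}
Using the form, we identify $P(\fp)$ with $S(\fp)$ and $P(\fa)$ with $A:=S(\fa)$. A root $\alpha$ is then identified with $h_\alpha$, and $D_\alpha$ is the derivation of $A$ with $D_\alpha h=\alpha(h)$ for $h\in\fa$. We have $S(\fp)=A\otimes S(\fq)$, and $C_\theta$ takes the constant term in the variables $y_i$.

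Let $B$ be a ring obtained from $A$ by inverting some of the roots, and let
\[
B[[\fq]]=\prod_{d\ge0}B\otimes S^d(\fq).
\]
We call the degree in the $y_i$ the \emph{order}, and write $\cF^d$ for the space of series with no terms of order less than $d$. Elements of $\fk$ act on $S(\fp)$ by superderivations that lower the order by at most one. The action therefore extends to $B[[\fq]]$. By \eqref{brackets},
\begin{gather}
\fm\cdot b=0,\qquad X_i\,b=-v_i\,D_{\alpha_i}b\qquad\text{for }b\in B,\label{onB}\\
X_i=\alpha_i\partial_i+X_i',\qquad\text{where }X_i'\,\cF^d\subset\cF^d\text{ for all }d.\label{leading}
\end{gather}
Here $\partial_i$ is the $B$-linear superderivation with $\partial_iy_j=\delta_{ij}$.

Let $r_L:B[[\fq]]\to B[[\fq_L]]$ be the map that sets $y_i=0$ whenever $\alpha_i\notin L$. It commutes with the action of $\fk_L$.

\section{Injectivity of the restriction map}

The following proposition is the main step of the proof.

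\begin{proposition}\label{slice}
If every root outside $L$ is invertible in $B$, then
\[
r_L:B[[\fq]]^\fk\longrightarrow B[[\fq_L]]^{\fk_L}
\]
is bijective.
\end{proposition}

\begin{proof}
Number the basis so that $\alpha_i\notin L$ exactly for $i\le n$. Let $J=(j_1,\dots,j_n)$ run over the multi-indices with $j_i\le1$ when $y_i$ is odd. Write
\[
X^J=X_1^{j_1}\cdots X_n^{j_n},\qquad \partial^J=\partial_1^{j_1}\cdots\partial_n^{j_n},\qquad y^J=y_n^{j_n}\cdots y_1^{j_1},\qquad \alpha^J=\alpha_1^{j_1}\cdots\alpha_n^{j_n}.
\]
Every $F\in B[[\fq]]$ has a unique expansion $\sum_Jy^JF_J$ with $F_J\in B[[\fq_L]]$, and Taylor's formula gives $F_J=r_L(\partial^JF)/J!$. Replacing $\partial_i$ by $X_i/\alpha_i$ in this formula, we define a linear operator on $B[[\fq]]$:
\[
\Phi(F)=\sum_J\frac{y^J}{J!\,\alpha^J}\;r_L(X^JF).
\]
If $F\in\cF^d$, then $X^JF\equiv\alpha^J\partial^JF$ modulo $\cF^{d-|J|+1}$ by \eqref{leading}, so $\Phi(F)\equiv F$ modulo $\cF^{d+1}$. Hence $\Phi$ is bijective, with inverse $\sum_{k\ge0}(1-\Phi)^k$.

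If $F$ is $\fk$-invariant, then $\Phi(F)=r_L(F)$. This proves injectivity.

Conversely, let $G\in B[[\fq_L]]^{\fk_L}$ and put $F=\Phi^{-1}(G)$. By the uniqueness of the expansion,
\[
r_L(F)=G,\qquad r_L(X^JF)=0\quad\text{for }J\ne0 .
\]
By the PBW theorem, the augmentation ideal $U(\fk)\fk$ is spanned by the products $uX^J$, where $u$ is an ordered monomial in a basis of $\fk_L$ and $(u,J)\ne(1,0)$. For each of these, $r_L(uX^JF)=u\,r_L(X^JF)=0$. It follows that $r_L(X^JXF)=0$ for all $J$ and all $X\in\fk$. Thus $\Phi(XF)=0$, and so $XF=0$.
\end{proof}

Let $A_L$ be obtained from $A$ by inverting the roots outside $L$. In particular, all roots are inverted in $A_0$. For $L=0$ we have $\fq_L=0$ and $\fk_L=\fm$, and $\fm$ acts trivially on $A_0$. The proposition therefore gives the following.

\begin{corollary}\label{hat}
Every $f\in A$ is the constant term of a unique series $\hat f\in A_0[[\fq]]^\fk$. In particular, $C_\theta$ is injective.
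\end{corollary}

\section{The image of the restriction map}

\subsection{Rank One}
Let $L$ be a root line. The form on $\fa\oplus\fq_L$ is nondegenerate and $\fk_L$-invariant, so it defines an invariant element of $S^2(\fa\oplus\fq_L)$. Write half of this element as $c+\omega_L$. Here $c=\frac12\sum_sh_s^2$ for an orthonormal basis $(h_s)$ of $\fa$, and $\omega_L\in S^2(\fq_L)$ is nondegenerate.

If $L$ meets $\Delta_0$, then $\omega_L$ has a nonzero image in the polynomial ring $S((\fq_L)_{\bar0})$, so it is not nilpotent. Otherwise $\fq_L$ is an odd symplectic space of dimension $2n_L$, and $\omega_L=\xi_1\eta_1+\dots+\xi_{n_L}\eta_{n_L}$ in a suitable basis. In both cases
\begin{equation}\label{powers}
\omega_L^j\ne0\quad\Longleftrightarrow\quad j\le n_L .
\end{equation}

\begin{lemma}\label{rankone}
For $f\in A$ and a root line $L$,
\[
r_L(\hat f)=\sum_{j\ge0}\frac{\omega_L^j}{j!}\,T_L^jf .
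\]
If this series has coefficients in $A_L$, then so does $\hat f$.
\end{lemma}

\begin{proof}
Let $G\in A_0[[\fq_L]]$ denote the right-hand side, and suppose that $\alpha_i\in L$. By \eqref{onB}, $X_ib=-\alpha_iv_i\,T_Lb$ for all $b\in A_0$. Since $T_Lc=1$ and $c+\omega_L$ is invariant, we get $X_i\omega_L=\alpha_iv_i$. Therefore
\[
X_iG=\alpha_iv_i\left(\sum_{j\ge1}\frac{\omega_L^{j-1}}{(j-1)!}\,T_L^jf-\sum_{j\ge0}\frac{\omega_L^j}{j!}\,T_L^{j+1}f\right)=0 .
\]
Also $\fm$ annihilates $A_0$ and $c+\omega_L$, hence $\omega_L$ and $G$. So $G$ is $\fk_L$-invariant.

By Proposition \ref{slice} with $B=A_0$, we have $G=r_L(F)$ for some $F\in A_0[[\fq]]^\fk$. The constant term of $F$ is $f$, so $F=\hat f$. If $G$ has coefficients in $A_L$, the same argument applies with $B=A_L$.
\end{proof}

\subsection{Proof of Theorem A$'$}
Injectivity is Corollary \ref{hat}. If $f=C_\theta(F)$, then $\hat f=F$, so $r_L(\hat f)$ has coefficients in $A$. By Lemma \ref{rankone} and \eqref{powers}, $T_L^jf\in A$ for all $j\le n_L$.

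Conversely, suppose that $T_L^jf\in A$ for all root lines $L$ and all $j\le n_L$. By Lemma \ref{rankone} and \eqref{powers}, the coefficients of $\hat f$ lie in every $A_L$. Written in lowest terms, such a coefficient has a denominator that is a product of roots and is divisible by no root. Hence
\[
\hat f\in A[[\fq]]\subset\prod_{d\ge0}S^d(\fp).
\]
Since $\fk$ preserves each $S^d(\fp)$, the components $F_d\in S^d(\fp)$ of $\hat f$ are invariant polynomials. Their sum over $d\le\deg f$ restricts to $f$. \qed

\section{The derivative conditions}

From now on $\g$ is one of the algebras \eqref{list}. For $x\in\g_\alpha$ and $x'\in\g_{-\alpha}$ we have $(h,[x,x'])=\alpha(h)(x,x')$ for all $h\in\fa$. So the $\fa$-component of $[x,x']\in\fm\oplus\fa$ is $(x,x')h_\alpha$.

We recall why a root $\alpha\in\Delta_0$ is not isotropic. Choose an even $x\in\g_\alpha$ with $(x,\theta x)=1$. Then $[x,\theta x]$ lies in $\fp$, so it equals $h_\alpha$. If $\alpha(h_\alpha)=0$, then $x,\theta x,h_\alpha$ span a Heisenberg algebra, and $\operatorname{ad}h_\alpha$ is nilpotent as well as semisimple. Then $h_\alpha$ is a nonzero central element of $[\g_{\bar0},\g_{\bar0}]$, which is impossible because $\g_{\bar0}$ is reductive. The group $W$ is generated by the orthogonal reflections $s_\alpha$, $\alpha\in\Delta_0$.

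\subsection{Singular Roots}
Choose a Cartan subalgebra $\fh\supset\fa$ of $\g_{\bar0}$. Then $\fh=(\fh\cap\fm)\oplus\fa$ is $\theta$-stable. We write $\g^\mu$ for the root spaces of $\fh$. The following facts can be read off from the root systems, see \cite{K1}.
\begin{enumerate}
\item[(R1)] For $\mathfrak{psl}(2|2)$, $D(2,1,a)$, $F_4$ and $G_3$, we have $\dim\g^\mu\le2$, and orthogonal isotropic roots agree up to sign.
\item[(R2)] In the other cases $\dim\g^\mu=1$, and the isotropic roots have the form $\pm\eps_i\pm\delta_j$. If two of them are orthogonal and do not agree up to sign, then they share neither $i$ nor $j$. The only linear relations among the $\eps_i,\delta_j$ are $\sum\eps_i=\sum\delta_j$ for $\mathfrak{sl}(m|n)$, and $\sum\eps_i=\sum\delta_j=0$ for $\mathfrak{psl}(n|n)$.
\end{enumerate}

The next lemma agrees with the multiplicity tables in \cite{RSS}. We prove it without classifying involutions.

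\begin{lemma}\label{singular}
Let $\alpha$ be singular and let $L=\C\alpha$. Then $n_L=k_\alpha$. If $\alpha$ is isotropic, then $n_L=k_\alpha=1$.
\end{lemma}

\begin{proof}
For $\beta,\gamma\in\Delta\cap L$ the spaces $\g_\beta,\g_\gamma$ are odd. Their bracket is even and has weight in $L$, so
\begin{equation}\label{commute}
[\g_\beta,\g_\gamma]=0\quad\text{unless }\beta+\gamma=0 .
\end{equation}
For $x,y\in\g_\beta$ we have $\theta[x,\theta y]=[y,\theta x]$, and therefore
\begin{equation}\label{coroot}
[x,\theta y]-[y,\theta x]=2(x,\theta y)h_\beta .
\end{equation}
In particular $h_\alpha\in[\g_\alpha,\g_{-\alpha}]$. By \eqref{commute}, any $\beta\in\Delta\cap L$ other than $\pm\alpha$ satisfies $\beta(h_\alpha)=0$. So if $\alpha$ is not isotropic, then $\Delta\cap L=\{\pm\alpha\}$ and $n_L=k_\alpha$.

Now let $\alpha$ be isotropic. Since $1\le k_\alpha\le n_L$, it suffices to show that $n_L\le1$. We first claim that $[\g_\beta,\g_{-\beta}]$ commutes with $\g_\gamma$ for all $\beta,\gamma\in\Delta\cap L$. By \eqref{commute} and the symmetry $\beta\leftrightarrow-\beta$, we may take $\gamma=\beta$. For $x,y,z\in\g_\beta$ put $t(x,y,z)=[[x,\theta y],z]$. This is symmetric in $x,y$ by \eqref{coroot}, because $\beta(h_\beta)=0$. It is skew in $x,z$ by the Jacobi identity, because $[x,z]=0$. So $t(x,y,z)=-t(z,x,y)$, and applying this three times gives $t=0$, as claimed.

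Let $\Sigma$ be the set of roots of $\fh$ whose restriction to $\fa$ lies in $L\setminus\{0\}$. It consists of odd roots, it is stable under $-1$ and $\theta$, and $4n_L=\sum_{\mu\in\Sigma}\dim\g^\mu$. The space $[\g^\mu,\g^{-\mu}]$ contains the vector of $\fh$ dual to $\mu$. Hence the claim gives
\begin{equation}\label{orth}
(\mu,\nu)=0\quad\text{for all }\mu,\nu\in\Sigma .
\end{equation}
In case (R1) it follows that $|\Sigma|=2$ and $n_L\le1$.

In case (R2), suppose that $4n_L=|\Sigma|>4$. For $\mu\in\Sigma$ we have $\theta\mu\ne\mu$, since $\mu|_\fa\ne0$. Also $\theta\mu\ne-\mu$, since otherwise $(x,\theta y)$ would be a nondegenerate skew form on the line $\g^\mu$. So $\Sigma$ contains four roots $\mu,\theta\mu,\nu,\theta\nu$ that are distinct up to sign. They are linearly dependent, because $\mu-\theta\mu$ and $\nu-\theta\nu$ both vanish on $\fh\cap\fm$ and restrict into $L$.

By \eqref{orth} and (R2), this is possible only for $\g=\mathfrak{psl}(4|4)$, and the dependence must be $\sum_{i=1}^4(\eps_i-\delta_i)=0$ after renumbering. Thus we may assume that $\mu=\eps_1-\delta_1$ and $-\theta\mu=\eps_2-\delta_2$. The involution preserves each summand of $\g_{\bar0}=\mathfrak{sl}_4\oplus\mathfrak{sl}_4$, since the form restricts to opposite multiples of their Killing forms. Hence $-\theta\eps_1=\eps_2$, so that $\eps_1$ and $\eps_2$ agree on $\fa$. Then $\eps_2-\delta_1$ lies in $\Sigma$ and is not orthogonal to $\mu$, which contradicts \eqref{orth}.
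\end{proof}

\subsection{Proof of Theorem A}
We identify the condition that Theorem A$'$ imposes for each root line $L=\C\alpha$.

If $\alpha$ is isotropic, then it is singular, and $n_L=k_\alpha=1$ by Lemma \ref{singular}. The condition $T_Lf\in A$ says exactly that $D_\alpha f\in\langle\alpha\rangle$.

If $\alpha$ is not isotropic, write $f=\sum_kf_k\alpha^k$ with $f_k\in S(\ker\alpha)$. Since $D_\alpha f_k=0$ and $D_\alpha\alpha=(\alpha,\alpha)$,
\[
T_L^jf=(\alpha,\alpha)^j\sum_k k(k-2)\cdots(k-2j+2)\,f_k\,\alpha^{k-2j}.
\]
For $k<2j$ the numerical factor vanishes exactly when $k$ is even. So the condition for $L$ is that $f_k=0$ for all odd $k<2n_L$. If $L$ meets $\Delta_0$, then $n_L=\infty$, and this says that $s_\alpha f=f$. If $\alpha$ is singular, then $n_L=k_\alpha$ by Lemma \ref{singular}, and it says that $D_\alpha^kf\in\langle\alpha\rangle$ for $k=1,3,\dots,2k_\alpha-1$.

Taken over all root lines, these are the conditions defining $I_\theta(\fa^*)$. \qed

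\begin{example}
Some use of the list \eqref{list} in Lemma \ref{singular} is unavoidable. Theorem A$'$ applies to $\mathfrak{psl}(2|2)\times\mathfrak{psl}(2|2)$ with the involution that exchanges the factors. Here the roots are $\pm2\eps$, $\pm2\delta$ and $\pm\eps\pm\delta$, and the last four are isotropic with $k_\alpha=2$. The polynomial $f=(\eps^2-\delta^2)\eps^2$ is $W$-invariant and satisfies $D_\alpha^kf\in\langle\alpha\rangle$ for all $k$ and all singular $\alpha$. However, for $L=\C(\eps-\delta)$ the function $T_L^2f$ is a nonzero multiple of $(5\eps+\delta)/(\eps-\delta)$. So $f$ is not the restriction of an invariant polynomial.
\end{example}

\end{document}
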